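# Short proofs of the Reyes–Rogalski theorems on piecewise domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes and Rogalski proved that a graded twisted Calabi–Yau algebra $kQ/I$ of dimension 2 is a piecewise domain if every vertex of $Q$ has outdegree at least 2. They deduced this from a criterion involving the Koszul dual. We prove it directly from the defining relations, using one dimension count and Sylvester's rank inequality. We also derive their general criterion from one long exact sequence. As a by-product, a weighted version of the count shows that $kQ/I$ is prime whenever $Q$ is connected, with no hypothesis on outdegrees.

## 1. Introduction

Let $1=e_1+\dots+e_r$ be a decomposition into nonzero orthogonal idempotents of a ring $R$. Following [GS], $R$ is a *piecewise domain* if $xy\ne0$ for all nonzero $x\in e_iRe_j$ and $y\in e_jRe_l$.

Throughout, $k$ is any field and $Q$ is a finite quiver. As in [RR24], $kQ$ is graded by path length, and $I\subseteq kQ_{\ge2}$ is a homogeneous ideal. We reprove both main theorems of [RR24].

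**Theorem A** ([RR24, Theorems 1.4 and 5.4]). *Let $A=kQ/I$ be twisted Calabi–Yau of dimension 2, and suppose every vertex of $Q$ has outdegree at least 2. Then $A$ is a product of prime piecewise domains, and hence a semiprime piecewise domain. Moreover,*
$$A\text{ is prime}\iff Q\text{ is connected}\iff Q\text{ is strongly connected}.$$

Over an $\mathbb N$-graded ring $\Lambda$ with $\Lambda_0=S$ semisimple, a nonnegatively graded module is *Koszul* if the $n$th term of its minimal projective resolution is generated in degree $n$ for every $n$. The ring is *Koszul* if the module $S$ is. Write $S=S_1\oplus\dots\oplus S_r$ as a sum of simple right modules. The *Koszul syzygy condition* says that every graded homomorphism $\Omega^i(S_j)(i)\to S_l$, for $i\ge0$, has Koszul kernel. Here $\Omega^i$ denotes the $i$th syzygy, and $M(i)_n=M_{i+n}$.

**Theorem B** ([RR24, Theorems 1.2 and 3.10]). *Let $R$ be a Koszul ring with $R_1$ finitely generated over $S=R_0$ on both sides, and let $\Lambda=\operatorname{Ext}^\bullet_R({}_RS,{}_RS)$. Let $1=e_1+\dots+e_r$ be any decomposition into primitive orthogonal idempotents of $S$.*

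1. *$R$ is a piecewise domain if and only if $\Lambda$ satisfies the Koszul syzygy condition.*
2. *$R$ is a domain if and only if this condition holds and $S$ is a division ring.*
3. *Let $Q(R)$ be the quiver with an arrow $i\to j$ whenever $e_jR_1e_i\neq0$. If $R$ is a piecewise domain, then $R$ is prime if and only if $Q(R)$ is strongly connected, except when $R=R_0\cong M_r(D)$ for a division ring $D$ and $r\ge2$.*

The exception in (3) is not mentioned in [RR24], but it is necessary: $M_r(D)$ is a prime Koszul piecewise domain whose quiver consists of $r$ isolated vertices.

### Previous work

The one-vertex case of Theorem A is due to Zhang [Z]. Primeness was known for preprojective algebras of extended Dynkin quivers [BGL] and for the PI algebras of quadratic growth in this class [RV].

To my knowledge, the only previous proofs of Theorems A and B in full are those of [RR24], which refine a method of Guo [G]. There, Theorem B is proved by making the syzygy operation a functor on Koszul modules, realizing $R$ as an orbital ring of that functor, and tracking epimorphisms. Theorem A is deduced from it in three further stages:

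- showing that the Koszul dual is Frobenius;
- using cosyzygies to describe certain indecomposable non-Koszul modules and all indecomposable quotients of syzygies of simple modules;
- comparing the Hilbert series of these two families.

### What is new

Our proof of Theorem A (§2) uses neither Theorem B nor the Koszul dual. Once the known relations of $A$ are written down, it is linear algebra. Our proof of Theorem B (§3) identifies the obstruction to Koszulity of a kernel with an annihilator in $R$. It needs no orbital rings, syzygy functor or induction.

The method of §2 also gives the following result, which is stated as an expectation in the introduction of [RR24]. Its proof (§4) is not needed for Theorems A and B.

**Theorem C.** *If $A=kQ/I$ is twisted Calabi–Yau of dimension 2 and $Q$ is connected, then $A$ is prime.*

### Background

Apart from textbook material, we use two published facts. Both are also inputs to [RR24], and neither concerns zero divisors.

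**(F1)** [RR22, Theorems 1.3 and 1.5]. If $A=kQ/I$ is twisted Calabi–Yau of dimension 2 and $S=A_0$, then, on either side, $S$ has a resolution of length 2 by finitely generated graded projectives. Moreover, $\operatorname{Ext}^n_A(S,A)$ is zero for $n\ne2$ and is an invertible $k$-central $S$-bimodule for $n=2$.

**(F2)** Koszul duality [BGS, Theorem 1.2.5 and Proposition 2.3.1], with the side conventions of [RR24]. In Theorem B, $R$ is generated by $R_1$ over $S$, the ring $\Lambda$ is Koszul with $\Lambda_0=S$, and
$$R\cong\bigoplus_{n\geq 0}\operatorname{Ext}^n_{\mathrm{Gr}\text{-}\Lambda}(S,S(-n))$$
as graded rings. Here Ext is taken in graded right $\Lambda$-modules, with the Yoneda product.

We also record two elementary remarks.

**(R1)** If $R$ is $\mathbb N$-graded and all $e_i$ lie in $R_0$, it suffices to test the piecewise domain condition on homogeneous elements. To see this, take components of top degree.

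**(R2)** A piecewise domain with all $e_jRe_l\ne0$ is prime. Indeed, given $x,y\neq0$, choose indices with $e_ixe_j\ne0$ and $e_lye_m\ne0$, and choose $0\ne z\in e_jRe_l$. Then $e_i\,xzy\,e_m\ne0$.

## 2. Proof of Theorem A

Put $T=kQ$, $S=A_0=\bigoplus_i ke_i$, $V=A_1=T_1$ and $A_+=A_{\ge1}$. Paths are composed from right to left, so the outdegree of $j$ is $\dim Ve_j$.

### 2.1. The relations

The algebra $A$ has the following *mesh presentation* [RR19, Proposition 7.1].

> **(M)** There are a permutation $\mu$ of the vertices and, for each vertex $i$, bases $B_i$ of $e_iV$ and $(a^*)_{a\in B_i}$ of $Ve_{\mu(i)}$, such that $I$ is generated by the elements
> $$\omega_i=\sum_{a\in B_i}aa^*.$$
> For each $a$ there is a vertex $s(a)$ with $a\in Ve_{s(a)}$ and $a^*\in e_{s(a)}V$.

For completeness, we derive this from (F1), suppressing degree shifts. Since $S=k^r$, there is a permutation $\mu$ with $\operatorname{Ext}^2_A(e_iS,A)\cong Se_{\mu(i)}$. Let $B_i$ be the set of arrows with target $i$, and let $s(a)$ be the source of $a$. The minimal resolution
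$$0\to F\to\bigoplus_{a\in B_i}e_{s(a)}A\to e_iA\to e_iS\to0\tag{1}$$
dualizes to a minimal resolution
$$0\to Ae_i\xrightarrow{\,w\mapsto(wa)_a\,}\bigoplus_{a\in B_i}Ae_{s(a)}\to \operatorname{Hom}_A(F,A)\to Se_{\mu(i)}\to0.\tag{2}$$
Hence $F\cong e_{\mu(i)}A$, and the first map of (1) is $z\mapsto(a^*z)_a$ for homogeneous elements $a^*\in e_{s(a)}Ae_{\mu(i)}$. By (2), these minimally generate $A_+e_{\mu(i)}$, so they form a basis of $Ve_{\mu(i)}$.

By (1), $\omega_i\in I$. If $f=\sum_{a\in B_i} af_a\in e_iI$ with $f_a\in e_{s(a)}T$, exactness of (1) gives $g\in T$ with $f_a\equiv a^*g\pmod I$ for all $a$. Thus $f\in\omega_iT+VI$. By induction on degree, the $\omega_i$ generate $I$. This proves (M).

For the rest of §2 we assume only (M) and the outdegree hypothesis. Together they give
$$\dim e_iV=\dim Ve_{\mu(i)}\ge2\quad\text{for all }i,$$
so our assumptions are left–right symmetric.

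For $m,n\ge1$ we have
$$I_{m+n}=I_mT_n+T_mI_n+\sum_iT_{m-1}\omega_iT_{n-1},\qquad A_m\otimes_SA_n=T_{m+n}/(I_mT_n+T_mI_n).$$
Therefore the kernel of the multiplication map $A_m\otimes_SA_n\to A_{m+n}$ is spanned by the tensors
$$\sum_{a\in B_i}ua\otimes a^*v,\qquad u\in A_{m-1}e_i,\quad v\in e_{\mu(i)}A_{n-1}.\tag{3}$$

### 2.2. Zero divisors

We show that this kernel contains no tensor of rank one. For a right $S$-submodule $U\subseteq A_n$, let
$$K(U)=\ker\,(U\otimes_SV\to A_{n+1}).$$

**Lemma 1.** *If $U\ne0$, then $\dim K(U)<\dim U$.*

*Proof.* We induct on $n$. For $n=0$ we have $K(U)=0$. For $n\ge1$, consider the right $S$-module
$$W=\{w\in A_{n-1}:wV\subseteq U\}.$$
By (3), each element of $K(U)\subseteq A_n\otimes_SV$ has the form
$$\varphi(w)=\sum_i\sum_{a\in B_i}wa\otimes a^*$$
for some $w\in A_{n-1}$. The $a^*$ form a basis of $V$, so $\varphi(w)\in U\otimes_SV$ forces every $wa$ to lie in $U$. Thus $K(U)\subseteq\varphi(W)$.

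If $W=0$ we are done. Otherwise, by induction,
$$\dim U\ge\dim WV=\dim(W\otimes_SV)-\dim K(W)>2\dim W-\dim W\ge\dim K(U).\qquad\square$$

By symmetry, the same bound holds for $K'(U')=\ker(V\otimes_SU'\to A_{n+1})$, where $U'\subseteq A_n$ is a nonzero left $S$-submodule. The arithmetic of this induction parallels that of [RR24, Proposition 5.1(2)], which concerns syzygies over the Koszul dual.

Recall Sylvester's inequality: if the matrices $X$ and $Y$ each have $N$ columns, then
$$\operatorname{rank}XY^{\mathsf T}\ge N-\dim\ker X-\dim\ker Y.$$

**Proposition 2.** *If $x\in A_me_j$ and $y\in e_jA_n$ are nonzero, then $xy\ne0$.*

*Proof.* This is clear if $m=0$ or $n=0$. Suppose $m,n\ge1$ and $xy=0$. By (3),
$$x\otimes y=\sum_{p=1}^q\ \sum_{a\in B_{i_p}}u_pa\otimes a^*v_p,\qquad u_p\in A_{m-1}e_{i_p},\quad v_p\in e_{\mu(i_p)}A_{n-1}.\tag{4}$$
We read this as an identity of tensors over $k$, using
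$$A_m\otimes_SA_n=\bigoplus_lA_me_l\otimes_ke_lA_n\subseteq A_m\otimes_kA_n.$$

Choose $q$ minimal. Then $q\ge1$, because $x\otimes y\ne0$. The $u_p$ are linearly independent: otherwise there would be a dependence among those with the same vertex $i_p$, and bilinearity would shorten (4). Likewise the $v_p$ are independent. So the $u_p$ span a right $S$-module $U$ and the $v_p$ span a left $S$-module $U'$, both of dimension $q$.

Let $N\ge2q$ be the number of pairs $(p,a)$ in (4). Fix bases of $A_m$ and $A_n$. Let $X$ and $Y$ be the matrices whose $N$ columns are the vectors $u_pa$ and $a^*v_p$, respectively. Then (4) says that $XY^{\mathsf T}=xy^{\mathsf T}$, a matrix of rank 1.

The tensors $u_p\otimes a$ form a basis of $U\otimes_SV$, so $\ker X\cong K(U)$. Likewise $\ker Y\cong K'(U')$. By Lemma 1, both kernels have dimension at most $q-1$. Hence
$$1=\operatorname{rank}XY^{\mathsf T}\ge2q-(q-1)-(q-1)=2,$$
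a contradiction. $\square$

By (R1), $A$ is a piecewise domain. In particular, every path of $Q$ is nonzero in $A$.

### 2.3. Connectivity and primeness

By (M), $e_iVe_j\ne0$ implies $e_jVe_{\mu(i)}\ne0$. So $(i,j)\mapsto(j,\mu(i))$ is an injective self-map, and hence a permutation, of the finite set of pairs $(i,j)$ with $e_iVe_j\neq0$. Each orbit has the form
$$(i_0,i_1),\ (i_1,i_2),\ \dots,\ (i_t,i_0).$$
Thus every arrow lies on an oriented cycle, and every connected component of $Q$ is strongly connected. This argument uses only (M).

The algebra $A$ is the product of the algebras belonging to the components of $Q$. Since paths are nonzero, (R2) shows that each factor is a prime piecewise domain. So $A$ is semiprime, and it is prime exactly when there is one component. This proves Theorem A. $\square$

**Remark.** A preprojective algebra satisfies (M) by definition, with $\mu=\mathrm{id}$ and $a^*$ equal to plus or minus the reverse of $a$. So if every vertex of a quiver has total degree at least 2, its preprojective algebra is a piecewise domain, and it is prime if the quiver is connected. This is [RR24, Corollary 5.5], obtained without knowing that these algebras are Koszul or Calabi–Yau.

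## 3. Proof of Theorem B

In this section Hom and Ext are taken in graded right $\Lambda$-modules. For a nonnegatively graded module $M$ with minimal resolution $P_\bullet$, put
$$E^{n,d}(M)=\operatorname{Ext}^n(M,S(-d))=\operatorname{Hom}(P_n,S(-d)).$$
The second equality holds by minimality. Thus $M$ is Koszul if and only if $E^{n,d}(M)=0$ whenever $n\ne d$. Take $S_j=e_jS$. By (F2), $S_j$ is Koszul and $E^{d,d}(S_j)=R_de_j$.

**(1)** Let $M=\Omega^i(S_j)(i)$. Its minimal resolution is a shifted tail of that of $S_j$. So $M$ is Koszul, and
$$E^{d,d}(M)=R_{d+i}e_j,\qquad\operatorname{Hom}(M,S_l)=e_lR_ie_j.$$
Let $f\colon M\to S_l$ correspond to $y\in e_lR_ie_j$. The induced map $E^{d,d}(S_l)\to E^{d,d}(M)$ is computed by lifting $f$ to the resolutions and composing. This is also how the Yoneda product is computed, so up to sign the induced map is $x\mapsto xy$.

If $f=0$, its kernel $M$ is Koszul. If $f\ne0$, there is an exact sequence $0\to L\to M\to S_l\to0$ with $L=\ker f$. Apply $\operatorname{Ext}^\bullet(-,S(-d))$. Since $M$ and $S_l$ are Koszul, the long exact sequence gives $E^{n,d}(L)=0$ for $n\notin\{d-1,d\}$, and
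$$E^{d-1,d}(L)\cong\ker\big(R_de_l\xrightarrow{\ x\mapsto xy\ }R_{d+i}e_j\big).$$
Thus **$\ker f$ is Koszul if and only if right multiplication by $y$ is injective on $Re_l$.**

As $i,j,l$ and $f\ne0$ vary, $y$ runs over all nonzero homogeneous elements of all the corners $e_lRe_j$. With (R1), this proves (1).

**(2)** A semisimple domain is a division ring. If $S$ is a division ring, then $r=1$ and "piecewise domain" means "domain". So (2) follows from (1).

**(3)** If $Q(R)$ is strongly connected, multiplying nonzero elements along paths shows that all $e_jRe_i$ are nonzero. So $R$ is prime by (R2).

Conversely, let $R$ be prime. If $R_1\ne0$, then $R_{\ge1}$ is a nonzero ideal, so $e_jR_{\ge1}e_i\ne0$ for all $i,j$. Since $R_1$ generates $R$ over $S$, some product $e_jR_1e_{i_1}R_1\cdots R_1e_i$ is nonzero. This gives a path from $i$ to $j$. If $R_1=0$, then $R=S\cong M_r(D)$, and $Q(R)$ is strongly connected exactly when $r=1$. $\square$

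## 4. A by-product: proof of Theorem C

We use the notation of §2 but drop the outdegree hypothesis. Statements (M) and (1)–(3) of §2.1 still hold, and $Q$ is strongly connected by §2.3. We repeat the count of §2.2 with Perron–Frobenius weights.

We first need some facts about the incidence matrix $C=(\dim e_iVe_j)$; compare [RR19, §7]. Let $P$ be the permutation matrix with $P_{i,\mu(i)}=1$. By (M), $C=PC^{\mathsf T}$. Transposing gives $C^{\mathsf T}=CP^{-1}$. So $C$ commutes with $P$, and $C$ is normal.

By the Perron–Frobenius theorem, the spectral radius $\lambda$ of $C$ is a simple eigenvalue with a positive eigenvector $\delta$. Scale $\delta$ so that its least entry is $\delta_o=1$, at a vertex $o$. Since $P\delta$ is another such eigenvector, $P\delta=\delta$. Thus $\delta_{\mu(i)}=\delta_i$ and $C^{\mathsf T}\delta=\lambda\delta$.

By (1), the matrix $H(t)$ with entries $\sum_n\dim(e_iA_ne_j)\,t^n$ equals $(1-Ct+Pt^2)^{-1}$. Hence $H(t)\delta=\delta/f(t)$, where $f(t)=1-\lambda t+t^2$, and so $1/f$ has nonnegative coefficients. This forces $\lambda\ge2$. Indeed, if $\lambda=2\cos\theta$ with $0<\theta<\pi$, the coefficients are $\sin((n+1)\theta)/\sin\theta$, and some of these are negative.

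**Step 1. If $x\in Ae_o$ and $y\in e_oA$ are nonzero, then $xy\ne0$.**

For a finite-dimensional right $S$-module $U$, put $|U|=\sum_i\delta_i\dim Ue_i$, and similarly for left modules. Then $|U\otimes_SV|=\lambda|U|$.

The induction of Lemma 1 now gives $|K(U)|\le|U|-1$ for $U\ne0$. Indeed, $\varphi(We_i)\subseteq(U\otimes_SV)e_{\mu(i)}$, so $|K(U)|\le|W|$. If $n=0$ or $W=0$, then $K(U)=0$ and $|U|\ge1$. Otherwise,
$$|U|\ge|WV|\ge\lambda|W|-(|W|-1)\ge|W|+1.$$
The same bound holds on the left.

Suppose that $xy=0$ for nonzero homogeneous $x\in Ae_j$ and $y\in e_jA$. Form $U,U',X,Y$ as in Proposition 2, and note that $|U'|=|U|$. For each vertex $l$, let $X_l$ and $Y_l$ consist of the columns with $s(a)=l$. They have $\dim(U\otimes_SV)e_l$ columns, and their kernels are $K(U)e_l$ and $e_lK'(U')$. The rank of $X_lY_l^{\mathsf T}$ is 1 if $l=j$ and 0 otherwise. Multiply Sylvester's inequality for $X_l,Y_l$ by $\delta_l$ and sum over $l$:
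$$\delta_j\ge\lambda|U|-2(|U|-1)\ge2.$$
So $j\ne o$. The inhomogeneous case follows by taking components of top degree.

**Step 2. We have $e_iA_+e_j\ne0$ for all $i,j$.**

Over $\mathbb C$, choose a common orthonormal eigenbasis of $C$ and $P$ containing $z_0=\delta/\|\delta\|$. For a basis vector $z$ with $Cz=\beta z$ and $Pz=\zeta z$, put $f_z(t)=1-\beta t+\zeta t^2$. Then
$$H(t)=\sum_z \frac{z\bar z^{\mathsf T}}{f_z(t)}.$$
Since $\lambda$ is a simple eigenvalue, $f_z=f$ only for $z=z_0$.

The identity $C=PC^{\mathsf T}$ gives $\beta=\zeta\bar\beta$. As $|\zeta|=1$, the multiset of roots of $f_z$ is therefore stable under $t\mapsto1/\bar t$. Since $\lambda\ge2$, the roots of $f$ are real numbers $t_0$ and $1/t_0$. So if $f_z$ vanishes at $t_0$ to at least the same order as $f$, then $f_z$ has the same roots as $f$, and $f_z=f$.

Consequently $f(t)H(t)\to z_0z_0^{\mathsf T}$ as $t\to t_0$. All entries of this limit are positive, so every entry of $H$ has a pole at $t_0$. Thus every $e_iAe_j$ is infinite-dimensional, which proves Step 2.

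**Step 3. If $x\ne0$, then $xAe_o\ne0$.**

Let $J=\{x\in A:xAe_o=0\}$, a graded right ideal. We claim that $w\in Ae_i$ and $wV\subseteq J$ imply $w\in J$. The hypothesis gives $wA_+e_o=0$. If $i\ne o$, then also $wSe_o=0$, so $w\in J$. If $i=o$, then $w=0$ by Steps 1 and 2.

Computing Tor with the resolutions (2), the claim says that $\operatorname{Tor}_2^A(A/J,S)=0$. Hence $\operatorname{Tor}_1^A(J,S)=0$. So $J$ is graded projective, that is, a direct sum of shifts of modules $e_jA$. But $Je_o=0$, whereas every $e_jAe_o$ is nonzero by Step 2. So $J=0$.

**Conclusion.** Let $x,y\in A$ be nonzero. By Step 3 and its left–right mirror image, $xAe_o\ne0$ and $e_oAy\ne0$. By Step 1,
$$xAy\supseteq(xAe_o)(e_oAy)\ne0.$$
So $A$ is prime. $\square$
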